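\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\LL}{\mathfrak L}
\newcommand{\Sp}{\mathbb S}

\title[Eigenvalues of $\mathfrak L$ on self-shrinkers]{Eigenvalues of the $\mathfrak L$ operator on self-shrinkers: comparison with the round sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the eigenvalues of the drift Laplacian $\LL$ on an $n$-dimensional compact self-shrinker $M$ of any codimension. We extend the Yang-type inequality of Cheng and Peng to a family of inequalities whose constants improve with the exponent and can be taken to depend only on $n$. We improve their upper bound for $\lambda_k$ in every dimension. Its coefficient of $k^{2/n}$, roughly between $n/4$ and $n/2$, is lowered to the optimal value $(1+o(1))n/e^2$. The round sphere $\Sp$ asymptotically maximizes all eigenvalues at once: $\lambda_k(M)\le(1+Cn^{-1/4})\lambda_k(\Sp)+1$ with an absolute constant $C$. The heat trace of $M$ is always at least $0.65$ times that of $\Sp$. We also treat the Dirichlet problem and complete self-shrinkers.
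\end{abstract}

\maketitle

\section{Introduction}

An immersion $X:M^n\to\mathbf R^{n+p}$ is a self-shrinker if its mean curvature vector satisfies
\[
H=-X^N,
\]
where $X^N$ is the normal part of $X$. Self-shrinkers move by homotheties under the mean curvature flow, and they model its singularities \cite{H}. Examples are $\mathbf R^n$, the round sphere $\Sp=S^n(\sqrt n)$, and all minimal $n$-submanifolds of $S^{n+p-1}(\sqrt n)$.

Colding and Minicozzi \cite{CM1} attached to a self-shrinker the operator
\[
\LL f=\Delta f-\langle X,\nabla f\rangle ,
\]
which is self-adjoint for $d\mu=e^{-|X|^2/2}dv$. When $M$ is compact (always connected and without boundary), we list the eigenvalues of $-\LL$ with multiplicity as $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$. Put
\[
\rho=\min_M|X|^2\in[0,n],\qquad \sigma=\frac{2n-\rho}4\in\Big[\frac n4,\frac n2\Big].
\]
Cheng and Peng \cite{CP} proved the Yang-type inequality
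\begin{equation}\label{CP1}
\sum_{i=0}^k(\lambda_{k+1}-\lambda_i)^2\le\frac4n\sum_{i=0}^k(\lambda_{k+1}-\lambda_i)(\lambda_i+\sigma).
\end{equation}
Using the recursion formula of Cheng and Yang \cite{CY}, they deduced for $k\ge n+1$ that
\begin{equation}\label{CP2}
\lambda_k+\sigma\le\kappa_n\sigma k^{2/n},\qquad
\kappa_n=\Big(1+\frac4n\Big)\frac{\sqrt{n^2+10n+17}}{(n+1)^{1+2/n}}.
\end{equation}
For $k\le n+1$ the coordinate functions give the sharp bound $\lambda_k\le1$.

Later papers extended these estimates to forms \cite{CZh} and to other operators \cite{HQL}, and studied gaps of consecutive eigenvalues \cite{Z}. For minimal submanifolds of spheres, P.~Wang and Xie \cite{WX} recently derived lower bounds for the heat trace from \eqref{CP1}. Estimates in the opposite direction involve the entropy of $M$; see Colding and Minicozzi \cite{CM2} and S.~Wang \cite{W}. We know of no earlier improvement of the constants in \eqref{CP1} and \eqref{CP2} for general self-shrinkers.

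Our purpose is to improve these estimates, to free them from $\rho$, and to find the true size of the best bound for $\lambda_k$. For $\gamma\ge2$ define
\[
c_\gamma=\frac{\gamma-2}{3(\gamma-1)},\qquad
\rho_\gamma=\inf_{m>\rho}\Big(m+\frac{c_\gamma n^2}{m}\Big)\ge\max\{\rho,\,2n\sqrt{c_\gamma}\}.
\]

\begin{theorem}\label{T1}
Let $M^n$ be a compact self-shrinker in $\mathbf R^{n+p}$. For every $\gamma\ge2$ and every real $z$,
\begin{equation}\label{yang}
\sum_i(z-\lambda_i)_+^\gamma\le\frac{2\gamma}n\sum_i(z-\lambda_i)_+^{\gamma-1}\Big(\lambda_i+\frac{2n-\rho_\gamma}4\Big).
\end{equation}
In particular, for $\gamma\ge5$ and every $k$,
\[
\sum_{i=0}^k(\lambda_{k+1}-\lambda_i)^\gamma\le\frac{2\gamma}n\sum_{i=0}^k(\lambda_{k+1}-\lambda_i)^{\gamma-1}\Big(\lambda_i+\frac n4\Big).
\]
\end{theorem}

\begin{remark}
The case $\gamma=2$ is \eqref{CP1}. The known passage to higher exponents \cite{AH,HS2} keeps the constant $\rho$, whereas $\rho_\gamma>\rho$ for every $\gamma>2$ and every $M$. Remark~\ref{R3} discusses sharpness, and Remark~\ref{R5} explains why we raise the exponent.
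\end{remark}

For the upper bounds, let $W:[0,\infty)\to[1,\infty)$ be the increasing function given by
\[
W\big(n\alpha(1+\alpha)\big)=e^{nh(\alpha)},\qquad h(\alpha)=(1+\alpha)\log(1+\alpha)-\alpha\log\alpha\quad(\alpha\ge0),
\]
and set
\[
A_n=\frac{n^2+8n+8}{4n}\Big(\frac{n^2+8n+8}{(n+1)(n+4)^2}\Big)^{2/n},\qquad C_n=4(n+2)^{7/2}.
\]

\begin{theorem}\label{T2}
Let $M^n$ be a compact self-shrinker in $\mathbf R^{n+p}$.

{\rm(a)} Put $\tau=\min\{1,(n-\rho)/2\}$. For $k\ge n+2$,
\begin{equation}\label{upA}
\lambda_k+\frac n4\le A_n\Big(1+\frac\tau{n+1}\Big)^{2/n}k^{2/n}+1-\frac\rho n.
\end{equation}
This is strictly stronger than \eqref{CP2} for all $n$, all $\rho$ and all $k\ge n+2$.

{\rm(b)} For $k\ge1$ we have $W(\lambda_k)\le C_nk$. In particular,
\begin{equation}\label{upB}
\lambda_k\le\frac n{e^2}\,(C_nk)^{2/n}.
\end{equation}
\end{theorem}

\begin{remark}
Part (a) is the useful one in low dimensions. For surfaces, the coefficient of $k$ in \eqref{CP2} ranges from $1.07$ to $2.13$ as $\rho$ varies, and that in \eqref{upA} from $0.91$ to $1.21$.

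Part (b) is optimal in high dimensions. On the sphere, $\lambda_k/k^{2/n}\to\frac1n(n!/2)^{2/n}\ge n/e^2$. So the coefficient in \eqref{upB} is sharp up to the factor $C_n^{2/n}=1+O(n^{-1}\log n)$. The one in \eqref{CP2} is too large by a factor that is asymptotically between $e^2/4$ and $e^2/2$. In counting the eigenvalues below a high level, this is a loss exponential in $n$.
\end{remark}

\begin{theorem}\label{T3}
There is an absolute constant $C$ such that, for all $n$, $p$, $k$ and every compact self-shrinker $M^n$ in $\mathbf R^{n+p}$,
\begin{equation}\label{comp}
\lambda_k(M)\le\big(1+Cn^{-1/4}\big)\lambda_k(\Sp)+1.
\end{equation}
Moreover, for every $t>0$,
\begin{equation}\label{heat}
\sum_{k\ge0}e^{-t\lambda_k(M)}\ge\sqrt{\frac e{2\pi}}\ \sum_{k\ge0}e^{-t\lambda_k(\Sp)}.
\end{equation}
\end{theorem}

\begin{remark}
For $k=n^2$, \eqref{CP2} gives a bound of order $\log n$, while \eqref{comp} gives $4+o(1)$. In Section 5 we extend \eqref{comp} to complete properly immersed self-shrinkers. In that class the term $+1$ cannot be lowered, since $\lambda_{n+1}(\mathbf R^n)=2$ and $\lambda_{n+1}(\Sp)=1$. We do not know whether $\lambda_k(M)\le\lambda_k(\Sp)$ holds for every compact $M$.
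\end{remark}

The proofs start from sum rules of the kind introduced by Harrell and Stubbe \cite{HS1}. The inequality \eqref{CP1} uses two moments of a certain symmetric matrix. We use its row sums as well, and we control them by adding a potential to $-\LL$. Two further ideas are borrowed. The deformation in the proof of \eqref{upA} is Stubbe's monotonicity in the semiclassical parameter \cite{Stu,HS2}. The concavity argument in Proposition~\ref{P41} is modelled on the inequality of Falk and Bruch \cite{FB} and Dyson, Lieb and Simon \cite{DLS}.

\section{Preliminaries}

Write $X=(x_1,\dots,x_{n+p})$ and $\phi=|X|^2-n$. On a self-shrinker we have (see \cite{CM1,CP})
\begin{equation}\label{basic}
\LL x_A=-x_A,\qquad\LL\phi=-2\phi,\qquad\sum_A(\nabla x_A\cdot\nabla u)^2=|\nabla u|^2,\qquad\sum_A|\nabla x_A|^2=n.
\end{equation}
All integrals over $M$ or its domains are taken with respect to $\mu$. If $M$ is compact, then $\int x_A=\int\phi=0$.

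Let $\Omega$ be either a compact self-shrinker, or a bounded domain with piecewise smooth boundary in a complete self-shrinker. In the second case we impose the Dirichlet condition. For a Lipschitz function $V$ on $\overline\Omega$, let $\nu_0\le\nu_1\le\cdots$ be the eigenvalues of $-\LL+V$, with real orthonormal eigenfunctions $u_i$. Define
\begin{gather*}
d_{ij}=\nu_j-\nu_i,\qquad w_{ij}=\sum_A\Big(\int x_Au_iu_j\Big)^2=w_{ji},\\
m_i=\int|X|^2u_i^2,\qquad T_i=\int|\nabla u_i|^2=\nu_i-\int Vu_i^2 .
\end{gather*}

\begin{proposition}\label{P21}
For every $i$,
\begin{equation}\label{sum}
\sum_jw_{ij}=m_i,\qquad\sum_jw_{ij}d_{ij}=n,\qquad\sum_jw_{ij}(d_{ij}-1)^2=4T_i.
\end{equation}
Hence, for every real $\beta$,
\begin{equation}\label{sum2}
\sum_jw_{ij}(d_{ij}^2+\beta)=4T_i+2n-(1-\beta)m_i.
\end{equation}
\end{proposition}

\begin{proof}
The first identity is Parseval's. The function $x_Au_i$ lies in the domain of $-\LL+V$, and \eqref{basic} gives
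\[
(-\LL+V-\nu_i)(x_Au_i)=x_Au_i-2\nabla x_A\cdot\nabla u_i.
\]
Pair this with $x_Au_i$ and sum over $A$:
\[
\sum_jw_{ij}d_{ij}=m_i-\frac12\int\nabla\phi\cdot\nabla u_i^2=m_i-\int\phi u_i^2=n.
\]
The same formula shows that the $j$-th coefficient of $-2\nabla x_A\cdot\nabla u_i$ is $(d_{ij}-1)\int x_Au_iu_j$. Parseval's identity and \eqref{basic} now give the third identity. Expanding the square yields \eqref{sum2}.
\end{proof}

Since $w_{ij}$ is symmetric and $d_{ij}$ is antisymmetric, every finitely supported sequence $(g_i)$ satisfies
\begin{equation}\label{sym}
n\sum_ig_i=\frac12\sum_{i,j}w_{ij}d_{ij}(g_i-g_j).
\end{equation}

\section{Universal estimates for eigenvalues}

We first need the trapezoidal rule with a correction term.

\begin{lemma}\label{L31}
Let $\gamma\ge2$, let $a,b\ge0$ be not both zero, and put $f=a^{\gamma-1}$, $g=b^{\gamma-1}$. Then
\[
|a^\gamma-b^\gamma|\le\frac\gamma2\,|a-b|\Big(f+g-c_\gamma\frac{(f-g)^2}{f+g}\Big).
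\]
\end{lemma}

\begin{proof}
By symmetry and continuity we may take $a>b>0$. Put $r=(f-g)/(f+g)\in(0,1)$ and $\kappa=3c_\gamma\in[0,1)$. Under the substitution $x^{\gamma-1}=\frac12(f+g)(1-rs)$, the measure $dx$ is proportional to $(1-rs)^{-\kappa}ds$. Thus
\[
\frac{a^\gamma-b^\gamma}{\gamma(a-b)}=\frac{\int_b^ax^{\gamma-1}dx}{\int_b^adx}=\frac{f+g}2\Big(1-r\frac{I_1}{I_0}\Big),\qquad I_l=\int_{-1}^1s^l(1-rs)^{-\kappa}ds.
\]
Write $(1-x)^{-\kappa}=\sum b_jx^j$, where $b_j\ge0$ and $(j+1)b_{j+1}=(\kappa+j)b_j$. Then
\[
I_0=2\sum_j\frac{b_{2j}r^{2j}}{2j+1},\qquad
I_1=2r\sum_j\frac{\kappa+2j}{3+2j}\cdot\frac{b_{2j}r^{2j}}{2j+1}\ge\frac{\kappa r}3I_0 ,
\]
which proves the lemma.
\end{proof}

\begin{proposition}\label{P31}
Let $z>\nu_0$ and $\gamma\ge2$. Put $a_i=(z-\nu_i)_+$, $f_i=a_i^{\gamma-1}$ and $\bar m=\sum f_im_i/\sum f_i$. Then
\[
n\sum_ia_i^\gamma\le\frac\gamma2\sum_if_i\Big(4T_i+2n-\bar m-\frac{c_\gamma n^2}{\bar m}\Big).
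\]
\end{proposition}

\begin{proof}
Let $s=n/\bar m$. If $f_i+f_j>0$, then
\[
\frac{d_{ij}^2(f_i-f_j)^2}{f_i+f_j}\ge2s\,d_{ij}(f_i-f_j)-s^2(f_i+f_j).
\]
Combining this with Lemma~\ref{L31} and $|a_i-a_j|\le|d_{ij}|$, we get
\[
d_{ij}(a_i^\gamma-a_j^\gamma)\le\frac\gamma2\Big[(d_{ij}^2+c_\gamma s^2)(f_i+f_j)-2c_\gamma s\,d_{ij}(f_i-f_j)\Big].
\]
This also holds when $f_i=f_j=0$. Multiply by $w_{ij}/2$ and sum. By \eqref{sum2} and \eqref{sym},
\[
n\sum_ia_i^\gamma\le\frac\gamma2\sum_if_i\big(4T_i+2n-m_i+c_\gamma s^2m_i-2c_\gamma sn\big).
\]
The definitions of $\bar m$ and $s$ give the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We may assume $z>\lambda_0$. Take $V=0$ in Proposition~\ref{P31}. Then $T_i=\lambda_i$, and $\bar m\ge\rho$ gives \eqref{yang}. For $\gamma\ge5$ we have $c_\gamma\ge1/4$, so $\rho_\gamma\ge n$.
\end{proof}

\begin{remark}\label{R3}
On $\Sp$, the shift $(2n-\rho_\gamma)/4=n(1-c_\gamma)/4$ decreases from $n/4$ to $n/6$ as $\gamma\to\infty$. No shift $\sigma'<(n-1)/6$ is admissible there for any $\gamma$. Indeed, the Laplace transform in $z$ of \eqref{yang} with shift $\sigma'$ says that $t^{n/2}e^{-\sigma't}\sum e^{-t\lambda_i}$ is nonincreasing. But $t^{n/2}\sum e^{-t\lambda_i}$ is a positive multiple of $1+\frac{n-1}6t+O(t^2)$ as $t\to0$.
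\end{remark}

\section{Upper bounds for eigenvalues}

\begin{proof}[Proof of Theorem~\ref{T2}\,{\rm(a)}]
Put
\[
b=\frac{n-\rho}4,\qquad y=\lambda_k+\frac n4,\qquad z_0=2+\frac2n,\qquad y_0=z_0+\frac n4=\frac{n^2+8n+8}{4n}.
\]
Since $(n^2+8n+8)(n+2)\ge(n+1)(n+4)^2$, the right side of \eqref{upA} is at least $y_0$. So we may assume $s_0:=y_0/y<1$.

\emph{Step 1: monotonicity.} For $s\in[s_0,1]$ take $V=-\frac{1-s}4\phi$, and let
\[
a_i=\Big(sy-\frac n4-\nu_i\Big)_+,\qquad Q(s)=\sum_ia_i^2 .
\]
By analytic perturbation theory, the eigenvalues can be arranged in analytic branches with $\nu_i'=\frac14(m_i-n)$. Hence $Q$ is $C^1$ and $Q'=2\sum a_i\big(y-\frac14(m_i-n)\big)$. Also $T_i=\nu_i+\frac{1-s}4(m_i-n)$. Proposition~\ref{P31} with $\gamma=2$ gives
\[
nQ\le\sum_ia_i\big(4\nu_i+n-s(m_i-n)\big)=2sQ'-4Q.
\]
Therefore $Q(1)\ge(y/y_0)^{2+n/2}Q(s_0)$.

\emph{Step 2: a lower bound for $Q(s_0)$.} Normalize $\mu(M)=1$, and rotate the axes so that the $x_A$ are mutually orthogonal. Discard those that vanish identically; at least $n+1$ remain because $M$ is compact. Put
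\[
\omega_A=\int x_A^2=\int|\nabla x_A|^2\le1,\qquad b_A=\frac{1-s_0}{4\omega_A}\int\phi x_A^2\ge-b.
\]
Then $\sum\omega_A=n$, $\sum(1-\omega_A)\ge1$, and $\sum\omega_Ab_A=\frac{1-s_0}4\int\phi^2\ge0$.

The orthonormal functions $1$ and $x_A/\sqrt{\omega_A}$ have Rayleigh quotients $0$ and $1-b_A$ for $-\LL+V$. Put $\zeta=z_0-1\ge1$. By the inequalities of Jensen and Bessel,
\[
Q(s_0)\ge z_0^2+\sum_A(\zeta+b_A)_+^2\ge z_0^2+n\zeta^2+(\zeta-b)_+^2.
\]
In the last step we split each weight $1$ as $\omega_A+(1-\omega_A)$, and used $(\zeta+b_A)_+^2\ge\zeta^2+2\zeta b_A$ on the first part. The right side is at least $(n+1)\zeta^2$, and $\zeta^2-(\zeta-b)_+^2\le\tau\zeta^2$. Hence
\[
\Big(1+\frac\tau{n+1}\Big)Q(s_0)\ge z_0^2+(n+1)\zeta^2=\frac{4(n+1)}n\,y_0.
\]

\emph{Step 3: conclusion.} At $s=1$, \eqref{yang} with $\gamma=2$ reads $(n+4)Q(1)\le4(y+b)\sum a_i$. At most $k$ of the $a_i$ are nonzero, so $Q(1)\le16k(y+b)^2/(n+4)^2$ by the Cauchy--Schwarz inequality. The weighted arithmetic-geometric mean inequality and Steps 1 and 2 give
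\[
\Big(y-\frac{4b}n\Big)^{n/2}\le\frac{y^{2+n/2}}{(y+b)^2}\le A_n^{n/2}\Big(1+\frac\tau{n+1}\Big)k.
\]
This is \eqref{upA}.

\emph{Step 4: comparison with \eqref{CP2}.} A direct computation gives
\[
\Big(\frac{4A_n}{n\kappa_n}\Big)^2=\Big(1+\frac{8n^3+128n^2+256n+64}{n^2(n+4)^2(n^2+10n+17)}\Big)\Big(1-\frac8{(n+4)^2}\Big)^{4/n}.
\]
With $x=32/(n(n+4)^2)$, the first factor is less than $1+x$ and the second is at most $e^{-x}$. So $A_n<n\kappa_n/4$.

Next, $\frac n4(1+\frac\tau{n+1})^{2/n}\le\frac n4+\frac{3b}{2n+3}$. This follows from $\tau\le2b$, using Bernoulli's inequality if $n\ge2$ and $b\le\frac14$ if $n=1$. Now \eqref{CP2} bounds $y$ by $\kappa_nk^{2/n}(\frac n4+b)-b$. This exceeds the right side of \eqref{upA} by more than
\[
b\Big(\frac{2n}{2n+3}\kappa_nk^{2/n}-1-\frac4n\Big).
\]
The last expression is nonnegative for $k\ge n+1$, because $4n^2(n^2+10n+17)\ge(2n+3)^2(n+1)^2$.
\end{proof}

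For the remaining estimates we use exponential weights. Given $t>0$, define $\xi>0$ by $t=\xi\tanh(\xi/2)$, and put
\[
\alpha=\frac1{e^\xi-1},\qquad\delta=1+2\alpha=\coth\frac\xi2,\qquad E=n\alpha(1+\alpha),\qquad Z_0(t)=e^{nh(\alpha)-tE}.
\]
We have $h'(\alpha)=\xi=t\delta$ and $dE/d\alpha=n\delta$. It follows that
\begin{equation}\label{model}
Z_0'=-EZ_0,\qquad tE=\frac n2\cdot\frac\xi{\sinh\xi}.
\end{equation}
Thus $tE$ decreases from $n/2$ to $0$. Also $Z_0\to1$ as $t\to\infty$, and $Z_0\sim(e/2t)^{n/2}$ as $t\to0$. By \eqref{model}, the function $e^{-tz}/Z_0(t)$ is largest where $E=z$. Hence
\begin{equation}\label{leg}
\sup_{t>0}\frac{e^{-tz}}{Z_0(t)}=\frac1{W(z)}\qquad(z\ge0).
\end{equation}

\begin{proposition}\label{P41}
The number $\beta=\beta(t)=\delta^2\frac{\sinh\xi-\xi}{\sinh\xi+\xi}$ lies in $[0,1]$. For every $V$ and every $k\ge1$, the weights $q_i=e^{-t\nu_i}$ satisfy
\[
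E\sum_{i<k}q_i\le\sum_{i<k}q_i\Big(T_i-\frac{1-\beta}4(m_i-n)\Big)+k(2E+n)q_k.
\]
\end{proposition}

\begin{proof}
Since $\delta^2=(\cosh\xi+1)/(\cosh\xi-1)$, the bound $\beta\le1$ is equivalent to $\sinh\xi\le\xi\cosh\xi$. The function
\[
\psi(x)=\sqrt x\tanh\frac{t\sqrt x}2=\sum_{l\ge0}\frac{4tx}{t^2x+(2l+1)^2\pi^2}
\]
is concave on $[0,\infty)$. It satisfies $\psi(\delta^2)=1$ and
\[
\psi'(\delta^2)=\frac1{2\delta^2}\Big(1+\frac\xi{\sinh\xi}\Big)=\frac1{\delta^2+\beta}.
\]
So $\psi(x)\le(x+\beta)/(\delta^2+\beta)$.

Because $\psi(d_{ij}^2)=d_{ij}(q_i-q_j)/(q_i+q_j)$, we have
\[
d_{ij}q_i=q_i\psi(d_{ij}^2)+\frac{2d_{ij}q_iq_j}{q_i+q_j}.
\]
Multiply by $w_{ij}$ and sum over $i<k$ and all $j$. The last term is antisymmetric, so its contributions with $j<k$ cancel. For $j\ge k$ it is at most $2d_{ij}q_k$, and $\sum_{i<k\le j}w_{ij}d_{ij}=nk$ by \eqref{sym}. Proposition~\ref{P21} now gives
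\[
n\sum_{i<k}q_i\le\frac1{\delta^2+\beta}\sum_{i<k}q_i\big(4T_i+2n-(1-\beta)m_i\big)+2nkq_k.
\]
Multiply by $(\delta^2+\beta)/4$, and use $n(\delta^2-1)=4E$ and $\beta\le1$.
\end{proof}

The terms $m_i-n$ have no fixed sign. The potential in the next proposition absorbs them for all $i$ at once.

\begin{proposition}\label{P42}
Let $V=\frac14(n-|X|^2)_+$ and $k\ge1$. Then
\[
W(\nu_k)\le k\,W(\nu_0)\Big(2+\frac n{\nu_k}\Big)\sqrt{\pi(n+2)}.
\]
\end{proposition}

\begin{proof}
Since $-\frac{1-\beta}4\phi\le V$, we have $T_i-\frac{1-\beta}4(m_i-n)\le\nu_i$. Put
\[
z=\nu_k>0,\qquad Z_k(t)=\sum_{i<k}e^{-t\nu_i},\qquad G(t)=\frac{e^{-tz}}{Z_0(t)}.
\]
Proposition~\ref{P41} and \eqref{model} give
\[
(Z_k/Z_0)'\le k(2E+n)G,\qquad G'=(E-z)G.
\]
The function $G$ tends to $0$ at both ends of $(0,\infty)$, so $\int_0^\infty EG\,dt=z\int_0^\infty G\,dt$. Also $Z_k/Z_0\to0$ as $t\to0$. Integrating, and using $Z_k\ge e^{-t\nu_0}$ and \eqref{leg}, we find
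\begin{equation}\label{mid}
\frac1{W(\nu_0)}\le k(2z+n)\int_0^\infty G\,dt.
\end{equation}

Define $t_*$ by $E(t_*)=z$, and let $\theta=zt_*<n/2$. As $tE$ is decreasing, $E\ge\theta/t$ for $t<t_*$ and $E\le\theta/t$ for $t>t_*$. Integrating $(\log G)'=E-z$ from $t_*$ gives
\[
G(t)\le W(z)^{-1}(t/t_*)^\theta e^{-z(t-t_*)}\qquad(t>0).
\]
Since $(1+x/\theta)_+^\theta$ increases with $\theta$, Stirling's formula yields
\[
zW(z)\int_0^\infty G\,dt\le\int_{\mathbf R}\Big(1+\frac{2x}n\Big)_+^{n/2}e^{-x}dx=\Gamma\Big(\frac n2+1\Big)\Big(\frac{2e}n\Big)^{n/2}\le\sqrt{\pi n}\,e^{1/(6n)}.
\]
The last number is at most $\sqrt{\pi(n+2)}$. Insert this in \eqref{mid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}\,{\rm(b)}]
Take $V$ as in Proposition~\ref{P42}. Then $\lambda_k\le\nu_k$, since $V\ge0$.

We claim that $\nu_0\le2$. This is clear if $\phi\equiv0$. Otherwise $\phi_+\not\equiv0$, because $\phi$ has mean zero. We have $V\phi_+=0$, and \eqref{basic} gives $\int|\nabla\phi_+|^2=2\int\phi_+^2$. The claim follows by using $\phi_+$ as a trial function.

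Next,
\[
W(2)\le e^{nh(2/n)}=\Big(1+\frac2n\Big)^n\frac{(n+2)^2}4\le\frac{e^2}4(n+2)^2.
\]
If $\nu_k<1$, then $W(\lambda_k)\le W(2)\le C_n$. If $\nu_k\ge1$, Proposition~\ref{P42} gives
\[
W(\lambda_k)\le\frac{e^2\sqrt\pi}4(n+2)^{7/2}k\le C_nk.
\]
Finally, $e^{2h(\alpha)}=\alpha(1+\alpha)e^{\xi\coth(\xi/2)}\ge e^2\alpha(1+\alpha)$. So $W(z)^{2/n}\ge e^2z/n$, and \eqref{upB} follows.
\end{proof}

For the low eigenvalues in \eqref{comp} we need one more estimate. Let $N(z)$ be the number of eigenvalues of $-\LL$ on $\Omega$ that are at most $z$.

\begin{lemma}\label{L41}
For $z\ge0$ and $D>1$,
\[
(z+D)\,N(z+D)\ge\Big(n-\frac{4zD}{(D-1)^2}\Big)N(z).
\]
\end{lemma}

\begin{proof}
Take $V=0$ and $v_{ij}=\frac14w_{ij}(d_{ij}+1)^2$. By \eqref{sum}, $\sum_jv_{ij}=\nu_i+n$ and $\sum_iv_{ij}=\nu_j$. If $d_{ij}>D$, then $v_{ij}\le\frac14(\frac{D+1}{D-1})^2w_{ij}(d_{ij}-1)^2$. Hence, for $\nu_i\le z$,
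\[
\sum_{j:\,\nu_j\le z+D}v_{ij}\ge\nu_i+n-\Big(\frac{D+1}{D-1}\Big)^2\nu_i\ge n-\frac{4zD}{(D-1)^2}.
\]
The sum of the left side over these $i$ is at most $\sum_{\nu_j\le z+D}\nu_j\le(z+D)N(z+D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $k\ge1$. Then $\lambda_k(\Sp)=\ell(\ell+n-1)/n$ for some integer $\ell\ge1$, and
\[
k<K_\ell:=\binom{n+\ell}n+\binom{n+\ell-1}n\le2\binom{n+\ell}n\le2e^{nh(\ell/n)}.
\]
Write $\lambda_k(M)=L(1+L/n)$ with $L>0$. Theorem~\ref{T2}(b) gives $nh(L/n)-nh(\ell/n)\le\log(2C_n)$. The derivative of $nh(x/n)$ with respect to $\log x$ is $x\log(1+n/x)$, which increases with $x$. Hence
\[
\log\frac L\ell\le\frac{\log(2C_n)}{\ell\log(1+n/\ell)}.
\]
Since $\ell(1+\ell/n)\le(1+1/n)\lambda_k(\Sp)$, we obtain
\begin{equation}\label{ratio}
\lambda_k(M)\le\Big(1+\frac1n\Big)\exp\Big(\frac{2\log(2C_n)}{\ell\log(1+n/\ell)}\Big)\lambda_k(\Sp).
\end{equation}
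The exponent is at most $2\log(2C_n)/\log(1+n)$, which is bounded by an absolute constant. So it suffices to prove \eqref{comp} for large $n$.

\emph{Case 1: $\ell\ge n^{1/4}$.} The denominator in \eqref{ratio} is at least $n^{1/4}\log(1+n^{3/4})$. The exponent is therefore $O(n^{-1/4})$, and \eqref{comp} follows.

\emph{Case 2: $\ell<n^{1/4}$.} Put $\eta=n^{-1/4}$ and $D=1+\eta$, and assume $\eta\le1/32$. For $z=jD$ with $0\le j\le\ell$, we have $4zD/(D-1)^2\le16\eta n$. Starting from $N(0)=1$ and applying Lemma~\ref{L41} $\ell+1$ times, we get
\[
N\big((\ell+1)D\big)\ge\frac{n^{\ell+1}}{(\ell+1)!}\Big(\frac{1-16\eta}{1+\eta}\Big)^{\ell+1}\ge c\,\frac{n^{\ell+1}}{(\ell+1)!}.
\]
Here $c>0$ is absolute, because $\ell+1\le2/\eta$. On the other hand,
\[
K_\ell\le2(n+\ell)^\ell/\ell!\le2e\,n^\ell/\ell!.
\]
For large $n$ we have $cn/(\ell+1)\ge2e$, so $N((\ell+1)D)\ge K_\ell>k$. Therefore
\[
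\lambda_k(M)\le(\ell+1)(1+\eta)\le(1+2\eta)\ell+1\le(1+2\eta)\lambda_k(\Sp)+1.
\]
This proves \eqref{comp}.

To prove \eqref{heat}, fix $t_0>0$ and define, for $t\ge t_0$,
\[
B(t)=\frac14\int_{t_0}^t\big(1-\beta(s)\big)\,ds,\qquad Z(t)=\operatorname{tr}\exp\big(t\LL+B(t)\phi\big).
\]
Thus $Z=\sum q_i$ for the potential $V=-B\phi/t$, and $Z(t_0)$ is the heat trace of $M$. Let $k\to\infty$ in Proposition~\ref{P41}; the last term tends to $0$ by Weyl's law. With Duhamel's formula, this gives
\[
Z'=-\sum_iq_i\big(T_i-B'(m_i-n)\big)\le-EZ.
\]
So $Z/Z_0$ is nonincreasing. Since $\int V=0$, the constant trial function shows that $\nu_0\le0$, and hence $Z\ge1$. Letting $t\to\infty$, we conclude that
\begin{equation}\label{low}
\sum_ke^{-t_0\lambda_k(M)}\ge Z_0(t_0).
\end{equation}

On $\Sp$ we have $\phi=0$. The same argument then shows that $\sum e^{-t\lambda_k(\Sp)}/Z_0(t)$ is nonincreasing on $(0,\infty)$. Its limit as $t\to0$ is $\Lambda_n=(2\pi e)^{-n/2}\operatorname{Vol}(\Sp)$, the entropy of the sphere. Stone \cite{Sto} showed that $\Lambda_n\le\Lambda_1=\sqrt{2\pi/e}$. Together with \eqref{low}, this proves \eqref{heat}.
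\end{proof}

\section{The Dirichlet eigenvalue problem}

Let $\Omega$ be a bounded domain with piecewise smooth boundary in a complete self-shrinker. Denote by $0<\lambda_1<\lambda_2\le\cdots$ the eigenvalues of
\[
\LL u=-\lambda u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\]

\begin{theorem}\label{T51}
These eigenvalues satisfy \eqref{yang} for every $\gamma\ge2$ and every real $z$, with $\rho=\inf_\Omega|X|^2$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{P31} on $\Omega$ with $V=0$, and use $\bar m\ge\rho$.
\end{proof}

\begin{remark}\label{R5}
For $\gamma=2$ this is \cite[Theorem 5.1]{CP}. In that case $\rho$ cannot be replaced by $\max\{\rho,\varepsilon n\}$ for any fixed $\varepsilon>0$, in contrast with the case $\gamma>2$.

To see this, take $\Omega=\{r<|x|<r+a\}\subset\mathbf R^n$ with $r^2=\theta n$, $a^2=\theta$ and $0<\theta<\varepsilon$. On spherical harmonics of degree $\ell$, the operator $-\LL$ is unitarily equivalent to
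\[
-\frac{d^2}{dx^2}+U(x)+\frac{\ell(\ell+n-2)}{x^2},\qquad U(x)=\frac{(n-1)(n-3)}{4x^2}+\frac{x^2}4-\frac n2,
\]
on $(r,r+a)$. For $n\ge3$ the potential $U$ is convex, so the first gap for $\ell=0$ is at least $3\pi^2/a^2$ by Lavine's theorem \cite{L}. As $n\to\infty$,
\[
\lambda_2-\lambda_1\ge\min\Big\{\frac{3\pi^2}{a^2},\frac{n-1}{(r+a)^2}\Big\}\to\frac1\theta .
\]
Also $\lambda_1\le\pi^2/a^2+\max U$, which gives $(4\lambda_1+2n-\rho)/n\le1/\theta+o(1)$. So the inequality with $\gamma=2$ and $z=\lambda_2$ is asymptotically an equality.
\end{remark}

Finally, let $M$ be complete, noncompact and properly immersed. It has Euclidean volume growth \cite{DX}, and the spectrum of $-\LL$ is discrete \cite{CZ}. We again write it as $0=\lambda_0<\lambda_1\le\cdots$.

\begin{theorem}\label{T52}
Theorem~\ref{T1}, Theorem~\ref{T2}\,{\rm(b)} and the inequality \eqref{comp} hold for complete properly immersed self-shrinkers.
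\end{theorem}

\begin{proof}
Exhaust $M$ by bounded smooth domains $\Omega_j$, and let $V$ be $0$ or $\frac14(n-|X|^2)_+$. Compactly supported functions are dense in $H^1(\mu)$. By the min-max principle, each Dirichlet eigenvalue $\nu_i(\Omega_j)$ therefore decreases to $\nu_i(M)$.

It follows that Theorem~\ref{T51} and Proposition~\ref{P42} pass to the limit. So does Lemma~\ref{L41}: apply it on $\Omega_j$ with $z+\varepsilon$ in place of $z$, let $j\to\infty$, and then let $\varepsilon\to0$.

By the volume growth, $1$ and $\phi_+\not\equiv0$ belong to $H^1(\mu)$, and a cutoff argument gives $\int|\nabla\phi_+|^2=2\int\phi_+^2$. Hence $N(0)=1$ and $\nu_0(M)\le2$. The proofs of Theorem~\ref{T2}(b) and of \eqref{comp} now apply without change.
\end{proof}

\end{document}
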